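# Smooth solutions of stationary mean-field games from a mean value inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Pimentel–Voskanyan theorem on existence and uniqueness of smooth solutions to second-order stationary mean-field games. One elementary mean value inequality bounds the density from above, the density from below, and the gradient of the value function. The only results we quote are Hölder regularity for Poisson's equation and the Leray–Schauder principle. The proof treats power and logarithmic couplings together and includes the endpoint exponent. In the logarithmic case it also removes the restriction on the growth exponent of the Hamiltonian.

## 1. Introduction

Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, $d\ge1$. We look for functions $u,m$ on $\mathbb T^d$ and a constant $\lambda$ such that

$$
\begin{cases}
\Delta u+H(x,Du)=g(m)+\lambda,\\
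\Delta m-\operatorname{div}\big(m\,D_pH(x,Du)\big)=0,\\
m>0,\qquad \int m=1,\qquad \int u=0.
\end{cases}\tag{1}
$$

The Hamiltonian grows like $|p|^\gamma$ with $\gamma>1$, and $\gamma'=\gamma/(\gamma-1)$.

### Known results

The system is due to Lasry and Lions [10]. Pimentel and Voskanyan [13, Theorem 1] proved that it has a unique smooth solution when $H$ satisfies their conditions A1–A4, $g$ is smooth and increasing, and one of the following holds:

- **(a)** $g$ is power-like: it is bounded below and $g(s)\le Cs^\alpha$ for $s>1$, with $\alpha\le\gamma'/d$.
- **(b)** $g(s)=\ln s$ and $\gamma<2+\frac1{d-1}$.

Their proof uses Moser iteration for $m$, separate integral estimates for $\ln m$, the integral Bernstein method for $u$, and the nonlinear adjoint method. Existence then follows by continuation, which requires inverting the linearized system.

Later work enlarged the range of $\alpha$.

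- Cirant [2] obtained existence for $\alpha(d-\gamma')<\gamma'$, with $H=H_0(p)+V(x)$ and $g\ge0$. This is the simplest earlier approach to the power case that I know. It combines mollification, Schauder's fixed point theorem, Sobolev estimates for $m$, and a blow-up argument based on the integral Bernstein estimate.
- Goffi and Pediconi [7] reached $\alpha(d-2-\gamma')<\gamma'$ through maximal $L^q$-regularity, a refinement of the Bernstein method due to Cirant and Goffi [3].
- Kong [9] constructed variational solutions at the endpoint of that range for $\gamma>2$.

For the logarithm, Goffi's 2026 survey [6, §3.1] records (b) as the known range and lists smoothness for larger $\gamma$ as an open problem.

### The result

**Theorem.** *Let $d\ge1$ and $\gamma>1$. Let $H\in C^\infty(\mathbb T^d\times\mathbb R^d)$ be strictly convex in $p$, and suppose that for some $C_0>0$*

$$
H\ge C_0^{-1}|p|^\gamma-C_0,\qquad |D_pH|\le C_0(1+|p|^{\gamma-1}),\qquad |D_xH|\le C_0(1+|p|^\gamma).\tag{H}
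$$

*Let $g\in C^\infty(0,\infty)$ be nondecreasing, with*

$$
g(s)=O\big(s^{\gamma'/d}\big)\ \text{ as } s\to\infty,\qquad g(s)=o\big(|\ln s|^{\gamma'}\big)\ \text{ as } s\to0.\tag{G}
$$

*Then (1) has exactly one classical solution $(u,m,\lambda)$, and $u,m\in C^\infty(\mathbb T^d)$.*

This contains the theorem of [13]. Strict convexity and (H) follow from A1, A2 and the bound on $D_xH$ in A4. Condition A3 and the bounds on second derivatives in A4 are not needed. Condition (G) holds in case (a), including $\alpha=\gamma'/d$. Since $\gamma'>1$, it also holds for $g=\ln$ and **every** $\gamma>1$. This covers (b) and answers the question in [6].

*On the lower bound in (a).* Assumption A6.a of [13] displays only upper bounds for $g$. A lower bound is automatic if $g$ is increasing on $[0,\infty)$. It is used in [13, §5], where $\|g(m)\|_{L^r}$ is estimated by a Lebesgue norm of $m$, and without it (b) would be a special case of (a). Singular couplings such as $1-m^{-\beta}$ are covered neither by the proof in [13] nor here. They were first considered later, in [4].

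### What is new

The main new step is the proof of the gradient bound, Lemma 2. Bounds of this kind go back to Lions [12] and are usually obtained by the Bernstein method and scaling; see also [1]. Here we differentiate $u$ in the direction of the drift $D_pH$ at a maximum point of $H(x,Du)$. By convexity, this one derivative satisfies the same kind of inequality as the density $m$. A single lemma therefore handles both equations.

The a priori estimates use no iteration, Sobolev inequality, Bernstein computation or blow-up. The existence step inverts only the Laplacian.

The other ingredients are classical. Lemma 1 is the usual proof of the mean value property combined with Gronwall's inequality; related flux identities for Fokker–Planck equations appear in [8]. The energy inequality and the monotonicity argument for uniqueness are those of Lasry and Lions [10]. The radius in Lemma 2 is the natural scale of the equation, which also underlies the blow-up in [2].

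### Quoted results and notation

We quote two facts. Both are used only in Section 5.

**(P) Poisson's equation** [5, §3.4 and Chapter 4]. Let $Gf$ be the mean-zero solution of $\Delta v=f-\int f$ on $\mathbb T^d$. Then $G$ is bounded from $C^0$ to $C^{1,1/2}$, and from $C^{k,1/2}$ to $C^{k+2,1/2}$ for each $k\ge0$.

**(LS) Leray–Schauder principle** [11]. Let $U$ be a bounded open subset of a Banach space $X$, and let $T:[0,1]\times\overline U\to X$ be continuous with relatively compact image. Suppose that $T(0,\cdot)$ is constant with value in $U$, and that no $T(t,\cdot)$ has a fixed point on $\partial U$. Then $T(1,\cdot)$ has a fixed point in $U$.

Functions on $\mathbb T^d$ are viewed as periodic functions on $\mathbb R^d$. Balls are balls in $\mathbb R^d$ and may have any radius. We write $\langle z\rangle_S$ for the average of $z$ over a ball or sphere $S$. Unmarked integrals are over $\mathbb T^d$, and $\|\cdot\|$ is the supremum norm. Constants $C$ depend only on $d,\gamma,H,g$.

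## 2. The mean value inequality

**Lemma 1.** *Let $B=B_r(x_0)$ and $a>0$. Suppose that $z\in C^2(B)$ and $E\in C^1(B;\mathbb R^d)$ satisfy*

$$
\Delta z=\operatorname{div}E\qquad\text{and}\qquad |E|\le az\qquad\text{in } B.
$$

*Then*

$$
e^{-ar}z(x_0)\le\langle z\rangle_B\le e^{ar}z(x_0).
$$

*Proof.* Note that $z\ge0$. Let $\phi(\rho)=\langle z\rangle_{\partial B_\rho(x_0)}$ for $0<\rho<r$, and let $\nu$ be the outer normal. By the divergence theorem,

$$
\phi'(\rho)=\langle Dz\cdot\nu\rangle_{\partial B_\rho(x_0)}=\langle E\cdot\nu\rangle_{\partial B_\rho(x_0)}.
$$

Thus $|\phi'|\le a\phi$. Since $\phi(0^+)=z(x_0)$, we get $e^{-ar}z(x_0)\le\phi(\rho)\le e^{ar}z(x_0)$. Finally, $\langle z\rangle_B$ is a weighted average of the values $\phi(\rho)$. ∎

## 3. The gradient bound

Adding constants to $H$ and $g$ changes only $\lambda$. We may therefore assume that

$$
H\ge1+C_0^{-1}|p|^\gamma,\qquad g(1)=0.
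$$

The existence proof needs a parameter $t\in[0,1]$, which may be set to $1$ on a first reading. Put

$$
H_t(x,p)=tH(x,p)+(1-t)H(0,p).
$$

Then $H_t$ is convex in $p$, $H_t\ge1+C_0^{-1}|p|^\gamma$, and $D_xH_t=tD_xH$. By (H) there is $K\ge1$, independent of $t$, such that for all $x,y,p\in\mathbb R^d$

$$
\begin{gathered}
|p|\le KH_t(x,p)^{1/\gamma},\qquad |D_pH_t(x,p)|\le KH_t(x,p)^{1/\gamma'},\\
|H_t(y,p)-H_t(x,p)|\le Kt\,|x-y|\,H_t(x,p).
\end{gathered}\tag{2}
$$

**Lemma 2.** *Let $0<t\le1$, and let $u,f\in C^\infty(\mathbb T^d)$ satisfy $t^{-1}\Delta u+H_t(x,Du)=f$. Then*

$$
\max_x H_t(x,Du(x))\le C(1+\|f\|).
$$

*Proof.* Let $h(x)=H_t(x,Du(x))$ attain its maximum $M\ge1$ at $x_0$. Set

$$
p_0=Du(x_0),\qquad b_0=D_pH_t(x_0,p_0),\qquad r=\frac{2dK}{tM^{1/\gamma'}},\qquad B=B_r(x_0).
$$

By (2), $\|Du\|\le KM^{1/\gamma}$ and $|b_0|\le KM^{1/\gamma'}$. Define

$$
z(x)=b_0\cdot\big(p_0-Du(x)\big)+KtrM+\|f\|.
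$$

For $x\in B$, convexity and (2) give

$$
M+b_0\cdot(Du(x)-p_0)\le H_t(x_0,Du(x))\le h(x)+KtrM.
$$

This says that $M-h+\|f\|\le z$ in $B$. Since $M-h\ge0$, the function

$$
\psi:=M+t^{-1}\Delta u=M-h+f
$$

satisfies $|\psi|\le z$ in $B$. Since $b_0$ is a constant vector,

$$
\Delta z=-b_0\cdot D\Delta u=\operatorname{div}(-t\psi\,b_0).
$$

So Lemma 1 applies with $a=tKM^{1/\gamma'}$, for which $ar=2dK^2$. It gives

$$
\langle\psi\rangle_B\le\langle z\rangle_B\le e^{2dK^2}z(x_0)=e^{2dK^2}\big(2dK^2M^{1/\gamma}+\|f\|\big).
$$

On the other hand, the divergence theorem gives $|\langle\Delta u\rangle_B|\le\frac dr\|Du\|\le\frac{tM}2$, so $\langle\psi\rangle_B\ge M/2$. Hence $M\le C(M^{1/\gamma}+\|f\|)$. As $\gamma>1$, the lemma follows. ∎

## 4. The a priori estimate

For $0<t\le1$, consider the system

$$
\begin{cases}
t^{-1}\Delta u+H_t(x,Du)=g(m)+\lambda,\\
t^{-1}\Delta m-\operatorname{div}\big(m\,D_pH_t(x,Du)\big)=0,\\
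m>0,\qquad\int m=1,\qquad\int u=0.
\end{cases}\tag{3}
$$

For $t=1$ this is (1).

**Proposition 3.** *There is $R>1$, independent of $t$, such that every smooth solution of (3) satisfies $\|Du\|<R$ and $1/R<m<R$.*

*Proof.* Write

$$
h=H_t(x,Du),\qquad b=D_pH_t(x,Du),\qquad a=K(\max h)^{1/\gamma'}.
$$

Then $a\ge1$ and $|b|\le a$. Our aim is to bound $a$.

*Step 1: the coupling controls $a$.* The equation for $m$ says that

$$
\int m\,\big(t^{-1}\Delta\varphi+b\cdot D\varphi\big)=0\qquad\text{for all }\varphi\in C^2(\mathbb T^d).\tag{4}
$$

Integrate the equation for $u$ against $1$ and against $m$. Using (4) with $\varphi=u$, and the convexity inequality $h-b\cdot Du\le H_t(x,0)$, we obtain

$$
\lambda+\int g(m)=\int h\ge0,\qquad \lambda+\int m\,g(m)=\int m\,(h-b\cdot Du)\le C.
$$

Subtracting gives

$$
\int(m-1)\,g(m)\le C.\tag{5}
$$

The same two inequalities give $|\lambda|\le C+\|g(m)\|$. Lemma 2 with $f=g(m)+\lambda$ now yields

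$$
a^{\gamma'}\le C\big(1+\|g(m)\|\big).\tag{6}
$$

*Step 2: $a$ controls the density.* Lemma 1 applies on every ball, with $z=m$ and $E=tmb$. A ball of radius $\sqrt d$ contains a unit cube, on which $m$ has integral $1$. Hence

$$
\min m\ge \frac{e^{-a\sqrt d}}{|B_{\sqrt d}|}\ge e^{-Ca}.\tag{7}
$$

A ball of radius $1/(2a)$ lies in a unit cube. Since $e^{1/2}<2$, for every $k\ge2$ we get

$$
\max m\le2k+Ca^d\int m\,\mathbf 1_{\{m>k\}}.\tag{8}
$$

The integrand in (5) is nonnegative, because $g$ is nondecreasing and $g(1)=0$. On $\{m>k\}$ it is at least $\frac12m\,g(k)$. Therefore

$$
\max m\le2k+\frac{Ca^d}{g(k)}\qquad\text{whenever } k\ge2\text{ and } g(k)>0.\tag{9}
$$

*Step 3: conclusion.* Here $o(\cdot)$ refers to $a\to\infty$ and is uniform in $t$ and in the solution. By (7) and (G),

$$
-g(\min m)\le|g(e^{-Ca})|=o(a^{\gamma'}).
$$

If $g$ is unbounded above, then (9) with $k=2\sqrt a$ gives $\max m=o(a^d)$. Since $\max m\ge1$, condition (G) gives

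$$
0\le g(\max m)\le C(\max m)^{\gamma'/d}=o(a^{\gamma'}).
$$

If $g$ is bounded above, then $g(\max m)=o(a^{\gamma'})$ trivially.

Thus $\|g(m)\|=o(a^{\gamma'})$, and (6) forces $a\le C$. The required bounds follow from (2), (7), and (8) with $k=2$. ∎

## 5. Existence

Let $X$ be the Banach space of pairs $(u,m)\in C^1(\mathbb T^d)\times C^0(\mathbb T^d)$ with $\int u=0$, normed by $\|Du\|+\|m\|$. With $R$ from Proposition 3, let

$$
U=\{(u,m)\in X:\ \|Du\|<R,\ \ 1/R<m<R\}.
$$

On $[0,1]\times\overline U$ define

$$
T(t,u,m)=\Big(t\,G\big[g(m)-H_t(\cdot,Du)\big],\ \ 1+t\operatorname{div}G\big[m\,D_pH_t(\cdot,Du)\big]\Big),
$$

where $G$ acts on vector fields componentwise.

The two expressions in square brackets are bounded and continuous as maps into $C^0$. By (P), $T$ is continuous and its image is bounded in $C^{1,1/2}\times C^{0,1/2}$. By the Arzelà–Ascoli theorem, the image is relatively compact in $X$. Also $T(0,\cdot)\equiv(0,1)\in U$.

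Let $(u,m)\in\overline U$ be a fixed point of $T(t,\cdot)$ with $t>0$. Then $Du,m\in C^{0,1/2}$. If $Du,m\in C^{k,1/2}$, then both bracketed expressions lie in $C^{k,1/2}$, and (P) gives $Du,m\in C^{k+1,1/2}$. So $u$ and $m$ are smooth.

The second component of $T$ has integral $1$. Applying $\Delta$ to both components shows that $(u,m)$ solves (3), with

$$
\lambda=\int\big(H_t(x,Du)-g(m)\big).
$$

By Proposition 3, $(u,m)\notin\partial U$.

Hence (LS) gives a fixed point for $t=1$, and this is a smooth solution of (1).

## 6. Uniqueness

Let $(u_i,m_i,\lambda_i)$, $i=1,2$, be $C^2$ solutions of (1). If $g$ is defined at $0$, one may allow $m_i\ge0$, since Lemma 1 then gives $m_i>0$ as in (7).

Put $h_i=H(x,Du_i)$, $b_i=D_pH(x,Du_i)$ and $v=u_1-u_2$. Subtract the equations for $u_1$ and $u_2$ and integrate against $m_1-m_2$. Using (4) for each $m_i$, with $t=1$ and $\varphi=v$, we get

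$$
\int\big(g(m_1)-g(m_2)\big)(m_1-m_2)+\int m_1\big(h_2-h_1+b_1\cdot Dv\big)+\int m_2\big(h_1-h_2-b_2\cdot Dv\big)=0.
$$

All three integrands are nonnegative. By strict convexity, the last two are positive wherever $Dv\ne0$. Hence $u_1=u_2$ and $b_1=b_2$.

Let $c=\min(m_1/m_2)$. The function $z=m_1-cm_2$ is nonnegative, vanishes at some point, and satisfies $\Delta z=\operatorname{div}(zb_1)$. Lemma 1, applied on all balls centered at that point, gives $z\equiv0$. Both densities have integral $1$, so $c=1$ and $m_1=m_2$. The first equation then gives $\lambda_1=\lambda_2$.

This completes the proof of the Theorem. ∎

## 7. Larger exponents

This section is not needed for the Theorem. The growth of $g$ at infinity was used only to show that $g(\max m)=o(a^{\gamma'})$ in Step 3. The same proof therefore reaches the exponent ranges of [2] and [7] in the following settings, with the other hypotheses unchanged.

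**Couplings comparable to a power.** Suppose that $C^{-1}s^\alpha\le g(s)\le Cs^\alpha$ for large $s$, where $\alpha>0$. For large $a$, take $k=a^{d/(1+\alpha)}$ in (9). This gives $g(\max m)\le Ca^{\alpha d/(1+\alpha)}$. So the conclusion of the Theorem holds when $\alpha(d-\gamma')<\gamma'$.

**Separated Hamiltonians.** Suppose that $d\ge3$, $H=H_0(p)+V(x)$ and $g(s)=s^\alpha-1$ with $\alpha>0$. Apply $\Delta$ to the first equation of (3) and integrate against $m$. By (4) with $\varphi=\Delta u$ and the convexity of $H_0$,

$$
\int g'(m)|Dm|^2\le\|\Delta V\|.
$$

Together with (5), this bounds $m^{(1+\alpha)/2}$ in $W^{1,2}$. By Sobolev's inequality, $m$ is bounded in $L^q$ for $q=(1+\alpha)d/(d-2)$. Lemma 1 on balls of radius $1/(2a)$ and Hölder's inequality give $\max m\le Ca^{d/q}$. So the conclusion of the Theorem holds when $\alpha d/q<\gamma'$, that is, when $\alpha(d-2-\gamma')<\gamma'$.
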